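\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Laser cooling of a nanomechanical oscillator at the minimum cost in dissipated light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least amount of light that an optomechanical cavity must dissipate to cool its mechanical mode. With intrinsic optical loss rate $\kappa$ and single-photon coupling $g$, cooling from temperature $T_0$ to $T_f$ costs at least $(\kappa/g)^2\tanh[(\hbar\omega_m/4k_B)(1/T_f-1/T_0)]$ photons, under any quantum control of the light. In the linearized, high mechanical $Q$ limit, explicit soliton-shaped pulses attain this bound. The ground state therefore costs $(\kappa/g)^2$ photons from any temperature, and several non-degenerate modes cost no more than the most expensive one.
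\end{abstract}

\maketitle

Light cools a mechanical oscillator through radiation pressure and heats it through absorption. Chan \emph{et al.}~\cite{Chan} brought a $3.68$~GHz mode of a silicon nanobeam from about $100$ phonons to $\bar n=0.85$, and traced the shortfall from ideal cooling at high power to absorbed light. This raises the question of how much light has to be dissipated to reach a given occupancy. Here we answer it with a lower bound that holds for every way of preparing, measuring and feeding back the optical field, and with a pulse that meets the bound. The cost stays finite as $\bar n\to0$, whereas that of ordinary sideband cooling diverges. The work is theoretical, and no new measurement is reported.

The quantum theory of sideband cooling~\cite{WilsonRae,Marquardt} gives an optical damping rate $\gamma_\text{OM}=4g^2n_c/\kappa$ for $n_c$ intracavity photons. Photons are lost at the rate $\kappa n_c$, so lowering the occupancy from $n_0$ to $\bar n$ dissipates at least $(\kappa/2g)^2\ln(n_0/\bar n)$ of them. Experiments since Ref.~\cite{Chan} have improved the removal of the resulting heat. Continuous cooling has reached $\bar n=0.35$ in a two-dimensional crystal at $3$~K~\cite{Mayor} and $\bar n=0.09$ in helium buffer gas at $2$~K~\cite{Qiu}. Absorbed energy also reaches the mechanical mode with a delay~\cite{Meenehan,Korsch}, which favors short pulses and makes the dissipation per pulse a natural figure of merit.

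Many refinements of sideband cooling are known. They include shaped and chirped pulses~\cite{Wang,Machnes,Liao,StefanatosTime}, modulated cavity damping~\cite{Liu}, injected or intracavity squeezing~\cite{Clark,Lau,Asjad,Gan,Sengupta}, and measurement-based or coherent feedback~\cite{Rossi,Hamerly}. These works improve the speed or the final occupancy within a chosen family of controls. The closest result on cost comes from magnetic resonance, where Stefanatos~\cite{Stefanatos} found the minimum-energy pulses for the Bloch equations with transverse relaxation. Those equations also govern the mode amplitudes in passive sideband cooling under the rotating-wave approximation (RWA). That optimization does not cover quantum noise, squeezing, feedback or counter-rotating terms, and we know of no earlier cost bound that does.

We consider an optical mode $a$ and a mechanical mode $b$ of frequency $\omega_m$, coupled by $\hbar g\,a^\dagger a(b+b^\dagger)$. The optical mode has an intrinsic loss channel of rate $\kappa$, whose output cannot be recovered. A controller may do anything else to the light, including non-Gaussian and adaptive operations. It may also apply a classical force to the oscillator based on its measurement record. The oscillator starts in a thermal state of occupancy $n_0$, and its bath is never colder than that state. We write $\bar n$ for the final occupancy about the known displacement, and define
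\begin{equation}
\beta=\ln(1+1/\bar n),\qquad \beta_0=\ln(1+1/n_0),\qquad N=\kappa\int\avg{a^\dagger a}\,dt .
\end{equation}
For a thermal state $\beta=\hbar\omega_m/k_BT_f$. The cost $N$ is the mean number of photons lost, and for linear absorption it is proportional to the heat deposited.

Our first result is that every protocol with $\bar n<n_0$ obeys
\begin{equation}
\boxed{\;N\;\ge\;N_{\min}=\Big(\frac{\kappa}{g}\Big)^2\tanh\frac{\beta-\beta_0}{4}\;}
\label{eq:law}
\end{equation}
The proof (Appendix~\ref{AppB}) uses neither linearization nor the RWA, and it allows any duration and any mechanical damping. It rests on the fact that the radiation-pressure force equals the flux of lost photons, scaled by $g/\kappa$, up to shot noise. The lost flux commutes with the final mechanical variables and so cannot help to rebuild their commutator. Whatever the initial state and the bath do not supply must come from the shot noise, whose size is fixed by $N$.

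Our second result is a pulse that nearly saturates Eq.~(\ref{eq:law}) in a single cavity. We linearize about a pump amplitude $G(t)/g$ and add a degenerate parametric drive. In the frame of the pump, with $a$ now denoting the fluctuation,
\begin{equation}
H/\hbar=\omega_mb^\dagger b+G\,(a+a^\dagger)(b+b^\dagger)+\Delta\,c^\dagger c+\tfrac12\big(\epsilon\,c^{\dagger2}+\epsilon^*c^2\big),
\qquad c=a\cosh r-a^\dagger\sinh r .
\label{eq:H}
\end{equation}
The target temperature fixes the squeezing $r$ and the pulse length $\tau$,
\begin{equation}
e^{-2r}=\tanh\frac{\beta+\beta_0}{4},\qquad
\eta\equiv\frac{\kappa\tau}{2}=\frac{\tanh[(\beta+\beta_0)/4]}{\tanh[(\beta-\beta_0)/4]}\ \ge1 .
\label{eq:par}
\end{equation}
With $\theta=\tanh(t/\tau)/\omega_m\tau$ and $\zeta=\kappa/2+\tanh(t/\tau)/\tau$, the controls are
\begin{equation}
G=\frac{e^{-r}}{\tau}\sqrt{1+\theta^2}\,\sech\frac t\tau,\qquad
\Delta=\omega_m-\theta\zeta+\frac{\dot\theta}{1+\theta^2},\qquad
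\epsilon=-(\theta+i)\zeta .
\label{eq:controls}
\end{equation}
For negligible mechanical damping and $\omega_m>\sqrt2\,\kappa$, this pulse ends at exactly the target occupancy, with all counter-rotating terms retained (Appendix~\ref{AppC}). Its cost is
\begin{equation}
N=N_{\min}\Big(1+\frac{1}{3\omega_m^2\tau^2}\Big)\le N_{\min}\Big(1+\frac{\kappa^2}{12\,\omega_m^2}\Big).
\label{eq:cost}
\end{equation}
No measurement is needed. For the ground state $r=0$ and $\tau=2/\kappa$, so one and the same pulse, $G\approx(\kappa/2)\sech(\kappa t/2)$, empties the oscillator at every initial temperature. The approach to the ground state is exponential in time, so the finite cost does not conflict with the third law.

The envelope is the Rosen--Zener pulse~\cite{Rosen} that forms the $2\pi$ soliton of self-induced transparency~\cite{McCall}. It has twice the area of the unchirped swap pulse of Liao and Law~\cite{Liao}, and without loss it would return the phonons to the oscillator. The parametric drive plays two known roles: it enhances the coupling~\cite{Lu} and it cancels Stokes heating~\cite{Lau,Asjad,Gan}. Equations~(\ref{eq:par}) and (\ref{eq:controls}) combine these ingredients in the proportions that the bound requires.

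Our third result removes the small excess in Eq.~(\ref{eq:cost}) and treats several modes at once. Let finitely many mechanical modes with distinct frequencies $\omega_j$ and couplings $g_j$ share the optical mode, each with its own initial and target temperature. In the linearized model with negligible mechanical damping, the infimum of the cost over all protocols is
\begin{equation}
N_*=\max_j\Big(\frac{\kappa}{g_j}\Big)^2\tanh\frac{\beta_j-\beta_{0j}}{4},
\label{eq:multi}
\end{equation}
at any sideband resolution (Appendix~\ref{AppD}). The construction uses lossless auxiliary resonators and a pulse that is long compared with the inverse mode spacings. Some such condition is unavoidable, since degenerate modes have combinations that do not couple to the light~\cite{Genes,Darvishi}. For one mode, Eq.~(\ref{eq:multi}) shows that Eq.~(\ref{eq:law}) cannot be improved.

\begin{table}[h]
\caption{\textbf{Cost of cooling from $n_0=100$}, in units of $(\kappa/g)^2$ photons, for negligible mechanical damping. The first two rows use the RWA (Appendix~\ref{AppE}).}
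\label{tab}
\begin{tabular}{lcccc}
\hline
Final occupancy $\bar n$ & $0.85$ & $0.1$ & $0.01$ & $0$\\
\hline
Weak-coupling sideband cooling & $1.19$ & $1.73$ & $2.30$ & $\infty$\\
Best passive pulse of any shape & $0.83$ & $0.94$ & $0.98$ & $1$\\
Optimum over all protocols, Eq.~(\ref{eq:law}) & $0.19$ & $0.53$ & $0.82$ & $1$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} compares these costs. The occupancy of Ref.~\cite{Chan} can be reached with about six times less dissipated light than weak-coupling sideband cooling needs, and four times less than any passive pulse. At $\bar n=0$ the passive value can be read off from the solution in Ref.~\cite{Stefanatos}. What is new there is that no quantum controller does better, and that the value can be approached without the RWA. In the opposite regime $1\ll\bar n\ll n_0$, Eq.~(\ref{eq:law}) reduces to $(\kappa/2g)^2/\bar n$. This is the cost of an ideal position measurement in a broad, critically coupled cavity, so feedback cooling is already close to optimal there.

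The device of Ref.~\cite{Chan} has $g/2\pi=910$~kHz and a linewidth of $2\pi\times500$~MHz, all of which we count as loss. Its ground state then costs $3.0\times10^5$ photons, or $39$~fJ, and Eq.~(\ref{eq:cost}) exceeds the bound by less than $0.2\%$. The strongest continuous drive in that experiment dissipates this energy every $48$~ns, while the pulse has $\tau=0.64$~ns. A leading-order estimate of the bath's contribution (Appendix~\ref{AppF}) gives $\bar n\approx0.03$ at the end of the pulse. It gives $\bar n\approx0.1$ if the bath heats the mode as fast as it did at the highest continuous power. These two figures are estimates for a model with linear loss. The pulse peaks at $7.5\times10^4$ intracavity photons, where two-photon absorption in silicon is likely to matter. Such additional loss leaves the bound intact but can prevent a device from reaching it.

Equation~(\ref{eq:law}) makes $(\kappa/g)^2$ the price of initializing a mechanical mode with light. Once a protocol is close to this price, further savings have to come from the device. The bound does not cover position-dependent optical loss, or parametric and nonlinear actuators applied directly to the oscillator, and these remain possible routes to a lower cost.

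\appendix

\section{Model and Assumptions}
\label{AppA}

The Hamiltonian is
\begin{equation}
H/\hbar=\omega_mb^\dagger b+g\,a^\dagger a(b+b^\dagger)+\phi(t)(b+b^\dagger)+H_\text{ctrl}(t)/\hbar .
\end{equation}
The term $H_\text{ctrl}$ acts on $a$ and on arbitrary auxiliary systems. These include input and output fields, detectors, a classical memory and any further optical loss channels. It does not act on $b$, on the mechanical bath, or on the intrinsic loss field. The force $\phi(t)$ is a function of the classical record, which is kept unchanged once written.

The protocol runs from $t=0$ to $t=T$. Its result is $\bar n=\avg{\delta b^\dagger\delta b}$ with $\delta b=b(T)-d$, where $d$ is any function of the record. The mean includes the average over measurement outcomes, as does $N$.

We use the quantum stochastic form of input--output theory~\cite{Hudson,Gardiner} and assume that the second moments below are finite. The intrinsic loss field starts in vacuum and has annihilation increment $dA$ and photon-number increment $d\Lambda$. The mechanical bath has increment $dB$, damping rate $\gamma(t)\ge0$ and occupancy $n_b(t)\ge n_0$. Both functions may be prescribed arbitrarily, which accommodates absorption heating. At $t=0$ the oscillator, its bath, the loss field and the remaining systems are mutually uncorrelated. The only two equations of motion that the bound needs are
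\begin{align}
db&=-\big(i\omega_m+\gamma/2\big)b\,dt-i\big(g\,a^\dagger a+\phi\big)dt-\sqrt\gamma\,dB,\label{eq:b}\\
d\Lambda_\text{out}&=\kappa\,a^\dagger a\,dt+dM,\qquad dM=d\Lambda+\sqrt\kappa\,\big(a^\dagger dA+a\,dA^\dagger\big).\label{eq:count}
\end{align}
Neither contains $H_\text{ctrl}$.

The linearized model is the usual limit $g\to0$ at fixed $G=g\alpha$, where $\alpha(t)$ is the mean intracavity field. There $N=\kappa\int|\alpha|^2dt$, because the photons carried by fluctuations do not grow as $g\to0$. A linear drive can produce any smooth $\alpha(t)$, and the cavity shift due to the mean mechanical displacement is absorbed in the detuning~\cite{Liao}. We neglect the damping added by the drive port. If that port has rate $\kappa_e$, the pulse should be designed for $\kappa+\kappa_e$, which raises $N$ by the factor $1+\kappa_e/\kappa$.

\section{Derivation of the Lower Bound}
\label{AppB}

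The idea of exploiting the unobserved loss channel comes from bounds on lossy phase and force estimation~\cite{Escher,Tsang,Miao}. The weighting of the two operator orderings is borrowed from the theory of monotone metrics~\cite{Petz}. The argument below does not rely on the results of those papers.

\subsection{A Commutator Identity}

Let $k(t)=\exp[-i\omega_m(T-t)-\frac12\int_t^T\gamma\,dt']$, so that
\begin{equation}
|k|\le1,\qquad |k(0)|^2+\int_0^T\gamma|k|^2dt=1 .
\label{eq:k}
\end{equation}
We integrate Eq.~(\ref{eq:b}) and eliminate $a^\dagger a$ with Eq.~(\ref{eq:count}). This gives $b(T)=W+Y$, where
\begin{equation}
W=k(0)\,b(0)-\int_0^Tk\sqrt\gamma\,dB+\frac{ig}{\kappa}\int_0^Tk\,dM,\qquad
Y=-\frac{ig}{\kappa}\int_0^Tk\,d\Lambda_\text{out}-i\int_0^Tk\,\phi\,dt .
\end{equation}
The evolution after time $t$ changes neither the light already lost nor the record already written. Hence $\Lambda_\text{out}(t)$, $\phi(t)$, $d$ and $b(T)$ can all be written as $\mathcal U^\dagger(\cdot)\,\mathcal U$ with the same total evolution operator $\mathcal U$. Inside this conjugation, $b$, the loss field and the classical record belong to different subsystems. It follows that $[\delta b,Y^\dagger]=0$ and $[\delta b,b^\dagger(T)]=[\delta b,\delta b^\dagger]=1$. Therefore
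\begin{equation}
[\delta b,W^\dagger]=1 .
\label{eq:comm}
\end{equation}

\subsection{Purification of the Thermal Noise}

We represent the thermal inputs by vacuum modes $e_{1,2}$ and vacuum fields $B_{1,2}$~\cite{Araki},
\begin{equation}
b(0)=\sqrt{n_0+1}\,e_1+\sqrt{n_0}\,e_2^\dagger,\qquad dB=\sqrt{n_b+1}\,dB_1+\sqrt{n_b}\,dB_2^\dagger ,
\end{equation}
and purify the controller, so that the total initial state is a vector $\psi$. The partner operators
\begin{equation}
\tilde b=\sqrt{n_0}\,e_1+\sqrt{n_0+1}\,e_2^\dagger,\qquad d\tilde B=\sqrt{n_b}\,dB_1+\sqrt{n_b+1}\,dB_2^\dagger
\end{equation}
and their adjoints commute with $b(0)$, $dB$ and all other physical inputs. They therefore commute with $\delta b$, and adding them to $W$ preserves Eq.~(\ref{eq:comm}). For $0<w<1$ define
\begin{align}
b_w&=b(0)-\frac{\sqrt{n_0(n_0+1)}}{n_0+w}\,\tilde b=\frac{w\sqrt{n_0+1}\,e_1-(1-w)\sqrt{n_0}\,e_2^\dagger}{n_0+w},\\
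dB_w&=dB-\frac{\sqrt{n_b(n_b+1)}}{n_b+w}\,d\tilde B=\frac{w\sqrt{n_b+1}\,dB_1-(1-w)\sqrt{n_b}\,dB_2^\dagger}{n_b+w}.
\end{align}
The operator
\begin{equation}
Z=k(0)\,b_w-\int_0^Tk\sqrt\gamma\,dB_w+\frac{ig}{\kappa}\int_0^Tk\,dM
\end{equation}
then satisfies $[\delta b,Z^\dagger]=1$.

\subsection{Uncertainty Relation}

We have $\|\delta b\,\psi\|^2=\bar n$ and $\|\delta b^\dagger\psi\|^2=\bar n+1$. Two uses of the Cauchy--Schwarz inequality give
\begin{equation}
1=\avg{\delta b\,Z^\dagger}-\avg{Z^\dagger\delta b}
\le\sqrt{\bar n+1}\,\|Z^\dagger\psi\|+\sqrt{\bar n}\,\|Z\psi\|
\le\sqrt{(\bar n+w)\,J},\qquad
J\equiv\frac{\|Z^\dagger\psi\|^2}{w}+\frac{\|Z\psi\|^2}{1-w},
\label{eq:CS}
\end{equation}
where we used $w(\bar n+1)+(1-w)\bar n=\bar n+w$.

On the vacuum, $d\Lambda$ and $dA$ give zero, so $dM$ acts as $\sqrt\kappa\,a\,dA^\dagger$. The three terms of $Z\psi$ are mutually orthogonal: the first leaves all fields in vacuum, and the other two are It\^o integrals against creation increments of different fields. The same holds for $Z^\dagger\psi$. The It\^o isometry then yields
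\begin{equation}
J=\frac{|k(0)|^2}{n_0+w}+\int_0^T\frac{\gamma|k|^2}{n_b+w}\,dt+\frac{g^2/\kappa}{w(1-w)}\int_0^T|k|^2\avg{a^\dagger a}\,dt .
\end{equation}
Set $s=(g/\kappa)^2N$. Equations~(\ref{eq:k}) and (\ref{eq:CS}), together with $n_b\ge n_0$, imply
\begin{equation}
\frac1{\bar n+w}\le\frac1{n_0+w}+\frac{s}{w(1-w)}\qquad\text{for all }0<w<1 .
\label{eq:w}
\end{equation}

For $\bar n>0$, put $q=e^{-\beta/2}$ and $q_0=e^{-\beta_0/2}$, and choose $w/(1-w)=qq_0$. Then
\begin{gather*}
\bar n+w=(1-w)(\bar n+1)\,q\,(q+q_0),\qquad n_0+w=(1-w)(n_0+1)\,q_0\,(q+q_0),\\
n_0-\bar n=(\bar n+1)(n_0+1)(q_0^2-q^2),
\end{gather*}
and Eq.~(\ref{eq:w}) becomes
\begin{equation}
s\ge\frac{w(1-w)(n_0-\bar n)}{(\bar n+w)(n_0+w)}=\frac{q_0-q}{q_0+q}=\tanh\frac{\beta-\beta_0}{4}.
\label{eq:q}
\end{equation}
For $\bar n=0$, letting $w\to0$ in Eq.~(\ref{eq:w}) gives $s\ge1$. This proves Eq.~(\ref{eq:law}).

The proof also applies to the linearized model. There $a^\dagger a$ is replaced by $|\alpha|^2+\alpha^*a+\alpha a^\dagger$, and $dM$ by $\sqrt\kappa(\alpha^*dA+\alpha\,dA^\dagger)$. The right-hand side of Eq.~(\ref{eq:count}) is then a quadrature of the lost field plus a number, so it still commutes with $\delta b$.

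\section{Exact Solution for the Soliton Pulse}
\label{AppC}

\subsection{An Operator Driven Only by Input Noise}

We follow the inverse-engineering approach of shortcuts to adiabaticity~\cite{STA}, prescribing a solution and solving for the controls. Set $\gamma=0$, $x=b+b^\dagger$ and $F=e^rG$. Since $a+a^\dagger=e^r(c+c^\dagger)$, Eq.~(\ref{eq:H}) gives
\begin{equation}
\dot b=-i\omega_mb-iF(c+c^\dagger),\qquad
\dot c=-(i\Delta+\kappa/2)c-i\epsilon c^\dagger-iFx-\sqrt\kappa\,c_\text{in}.
\end{equation}
Here $c_\text{in}=a_\text{in}\cosh r-a_\text{in}^\dagger\sinh r$, so that $\avg{c_\text{in}^\dagger(t)c_\text{in}(t')}=\sinh^2r\;\delta(t-t')$. For a real function $R(t)$ and a complex function $U(t)$, define
\begin{equation}
O(t)=e^{i\omega_mt}\Big[R\,b-\frac{i\dot R}{2\omega_m}\,x-iU\,c\Big].
\end{equation}
Using $\dot x=-i\omega_m(2b-x)$, we find
\begin{equation}
e^{-i\omega_mt}\dot O=\Big(\dot R-\frac{i\ddot R}{2\omega_m}-FU\Big)x-\big(iFR+\epsilon U\big)c^\dagger
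-i\Big(\dot U+FR-\frac\kappa2U+i(\omega_m-\Delta)U\Big)c+i\sqrt\kappa\,U c_\text{in}.
\label{eq:Odot}
\end{equation}
Now take
\begin{equation}
R=\frac{\eta+\tanh(t/\tau)}{\eta+1},\qquad S=\frac{\sech(t/\tau)}{\eta+1},\qquad f=\frac{\sech(t/\tau)}{\tau},\qquad U=S\,\frac{1+i\theta}{\sqrt{1+\theta^2}} .
\end{equation}
These functions obey
\begin{equation}
\dot R=fS,\qquad \ddot R=-2\omega_m\theta\dot R,\qquad \frac{fR}{S}=\zeta,\qquad \frac{\dot S}{S}=\frac\kappa2-\zeta .
\label{eq:RS}
\end{equation}
Equation~(\ref{eq:controls}) gives $F=f\sqrt{1+\theta^2}$, and hence
\[
FU=fS(1+i\theta),\qquad \frac{FR}{U}=(1-i\theta)\zeta,\qquad \frac{\dot U}{U}=\frac\kappa2-\zeta+\frac{i\dot\theta}{1+\theta^2}.
\]
The first relation cancels the coefficient of $x$ in Eq.~(\ref{eq:Odot}). The second cancels that of $c^\dagger$, given our choice of $\epsilon$. The last two cancel that of $c$, given our choice of $\Delta$. For a pulse applied on $[-t_0,t_0]$ we are left with
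\begin{equation}
O(t_0)=O(-t_0)+i\sqrt\kappa\int_{-t_0}^{t_0}e^{i\omega_mt}\,U\,c_\text{in}\,dt .
\label{eq:O}
\end{equation}

\subsection{Truncation of the Pulse}

As $t_0\to\infty$, $R(t_0)\to1$ and $R(-t_0)\to\mu\equiv(\eta-1)/(\eta+1)$, while $\dot R$ and $U$ tend to zero. All errors are $\mathcal O(e^{-t_0/\tau})$. To identify $O(t_0)$ with $e^{i\omega_mt_0}b(t_0)$ in this limit, we must check that the second moments do not grow exponentially.

The drift matrix converges exponentially fast to constant matrices as $t\to\pm\infty$. In these limits $b$ rotates freely and the cavity has eigenvalues $-\kappa/2\pm i\sqrt{\Delta^2-|\epsilon|^2}$. Since $|\omega_m\theta|\le\kappa/2$ and $0\le\zeta\le\kappa$, the limiting values satisfy
\[
\Delta^2-|\epsilon|^2=\omega_m^2-2\omega_m\theta\zeta-\zeta^2\ge\omega_m^2-2\kappa^2>0 .
\]
Both limiting evolutions are thus bounded, and the difference from them is integrable in time. By Gr\"onwall's inequality the forward propagator is bounded uniformly in its two time arguments. Starting from the cavity vacuum, the second moments therefore grow at most linearly in $t_0$, and the truncation error vanishes as $t_0\to\infty$.

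\subsection{Final Occupancy and Cost}

We have $\kappa\int|U|^2dt=4\eta/(\eta+1)^2=1-\mu^2$. The two terms of Eq.~(\ref{eq:O}) are uncorrelated, so the final occupancy is
\begin{equation}
n_f=\mu^2n_0+(1-\mu^2)\,n_r,\qquad n_r=\sinh^2r .
\label{eq:nf}
\end{equation}
The parameters in Eq.~(\ref{eq:par}) give $n_r=1/(e^{\beta+\beta_0}-1)$ and $\mu=\sinh(\beta_0/2)/\sinh(\beta/2)$. The identity
\[
\frac1{e^y-1}-\frac1{e^z-1}=\frac{\sinh[(z-y)/2]}{2\sinh(y/2)\sinh(z/2)},
\]
applied with $z=\beta+\beta_0$ and $y=\beta$ or $\beta_0$, shows that $\bar n-n_r=\mu^2(n_0-n_r)$. Hence $n_f=\bar n$. The case $\bar n=0$ has $\mu=r=0$ and follows directly from Eq.~(\ref{eq:nf}).

Finally, $\int\sech^2\xi\,d\xi=2$ and $\int\sech^2\xi\tanh^2\xi\,d\xi=2/3$ give
\begin{equation}
N=\frac{\kappa}{g^2}\int G^2dt=\Big(\frac\kappa g\Big)^2\frac{e^{-2r}}{\eta}\Big(1+\frac1{3\omega_m^2\tau^2}\Big).
\end{equation}
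Since $e^{-2r}/\eta=\tanh[(\beta-\beta_0)/4]$ and $\tau\ge2/\kappa$, this is Eq.~(\ref{eq:cost}).

\section{Several Modes and Arbitrary Sideband Resolution}
\label{AppD}

Let $N_j$ denote the bound~(\ref{eq:law}) for mode $j=1,\dots,L$. From the viewpoint of one mechanical mode, the others are auxiliary systems coupled to $a$. Appendix~\ref{AppB} therefore gives $N\ge N_j$ for every $j$, and so $N\ge N_*$. We now show that a cost of at most $N_*$ brings all modes arbitrarily close to their targets, or below them.

Take $r_j$ and $\eta_j$ from the temperature-dependent expressions in Eq.~(\ref{eq:par}), so that $N_j=(\kappa/g_j)^2e^{-2r_j}/\eta_j$. The pulse length $\tau$ is now a free parameter. We choose
\begin{equation}
\alpha(t)=\sqrt{\frac{N_*}{2\kappa\tau}}\,\sech\frac t\tau,\qquad p_j=\frac{2\kappa\,e^{-2r_j}}{g_j^2N_*\tau},
\end{equation}
with $\tau$ large enough that $\sum_jp_j<1$. The full pulse costs $N_*$, and truncating it to $[-t_0,t_0]$ only lowers the cost.

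We couple $a$ to $L$ lossless resonators and choose orthonormal modes $a_0,\dots,a_L$ such that
\[
a=\Big(1-\sum_{j\ge1}p_j\Big)^{1/2}a_0+\sum_{j\ge1}\sqrt{p_j}\,a_j .
\]
The optical Hamiltonian is $\hbar\Omega\,a_0^\dagger a_0+\sum_j\hbar\omega_jc_j^\dagger c_j$, where $c_j=a_j\cosh r_j-a_j^\dagger\sinh r_j$. The coupling between $b_j$ and $c_j$, and the intrinsic loss rate of $c_j$, are then
\begin{equation}
e^{r_j}\sqrt{p_j}\,g_j\alpha=f(t),\qquad p_j\kappa=\frac{2\eta_j}{\tau}\frac{N_j}{N_*}.
\end{equation}
Where $N_j<N_*$, an external port damps $c_j$ toward its own vacuum and brings its total decay rate up to $\kappa_j=2\eta_j/\tau$.

In the frame rotating with each mode, the second moments obey linear equations with bounded coefficients on a finite interval. Terms whose oscillation frequency tends to infinity drop out of such equations, by integration by parts and Gr\"onwall's inequality. We use this fact twice.

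First, $\Omega\to\infty$ at fixed $\tau$ and $t_0$ decouples $a_0$. Second, we let $\tau\to\infty$ at fixed $t_0/\tau$. In the time variable $t/\tau$ the remaining coefficients stay bounded, because $p_j\tau$ is constant. Every counter-rotating term and every term linking $j$ to $l\ne j$, including the noise correlations, oscillates at $(\omega_j+\omega_l)\tau$ or $(\omega_j-\omega_l)\tau$ and disappears. What remains is $L$ independent systems,
\begin{equation}
\dot b_j=-ifc_j,\qquad \dot c_j=-\frac{\kappa_j}2c_j-ifb_j-\sqrt{\kappa_j}\,c_{\text{in},j},
\label{eq:RWA}
\end{equation}
whose input noise has occupancy $(N_j/N_*)\sinh^2r_j\le\sinh^2r_j$.

Define $R$ and $S$ as before, with $\eta=\eta_j$. Equation~(\ref{eq:RS}), with $\kappa$ replaced by $\kappa_j$, gives
\[
\frac{d}{dt}\big(Rb_j-iSc_j\big)=i\sqrt{\kappa_j}\,S\,c_{\text{in},j}.
\]
The evolution~(\ref{eq:RWA}) is a contraction, so we may take $t_0/\tau\to\infty$. We recover Eq.~(\ref{eq:nf}) with $n_r$ replaced by a number that is no larger. Every mode therefore reaches its target, which proves Eq.~(\ref{eq:multi}).

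\section{Comparison with Passive Pulses}
\label{AppE}

In the RWA, a passive linear protocol with vacuum inputs maps $n_0$ to $\mu^2n_0$, with $\mu\ge0$ independent of $n_0$. The RWA is the limit $\omega_m\to\infty$ of the linearized model, and Eq.~(\ref{eq:q}) does not involve $\omega_m$, so the bound still applies. Letting $n_0\to0$ gives $q/q_0\to\mu$ and
\begin{equation}
s\ge\frac{1-\mu}{1+\mu},\qquad \mu=\sqrt{\bar n/n_0}.
\end{equation}
The pulse $G=f$ with $r=0$ has $s=1/\eta$ and attains this value. This is the second row of Table~\ref{tab}. The same formula at negative amplitude $\mu$ is the minimum $\pi$-pulse energy of Ref.~\cite{Stefanatos}. The first row follows from $\bar n=n_0\exp(-\int\gamma_\text{OM}\,dt)=n_0e^{-4s}$.

A rectangular pulse also empties the oscillator in the RWA if it is stopped at the first zero of the Rabi oscillation. For $G=\kappa/(4\cos\varphi)$ that zero occurs at $t=4(\pi-\varphi)/(\kappa\tan\varphi)$. The cost is $s=(\pi-\varphi)/(2\sin2\varphi)$, whose minimum is about $1.15$.

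\section{Estimating the Effect of the Mechanical Bath}
\label{AppF}

This appendix gives an estimate, to leading order in $\kappa/\omega_m$ and in $\Gamma/\kappa$, where $\Gamma=\gamma n_b$ is the heating rate. None of the results above depends on it.

For the ground-state pulse, Eq.~(\ref{eq:RWA}) has the noise-free solution $b(t)=(1-R)\,b(-\infty)$. Stopping at time $t_1$ leaves $n_0/y^2$ of the initial phonons, where $y=1+e^{\kappa t_1}$. For $y\gg1$, bath noise entering at time $t$ survives with amplitude close to $R(t)$, and $\int_{-\infty}^{t_1}R^2dt\approx(\ln y-1)/\kappa$. Thus
\begin{equation}
\bar n\approx\frac{n_0}{y^2}+\frac\Gamma\kappa(\ln y-1),\qquad
\min_y\bar n\approx\frac{\Gamma}{2\kappa}\Big(\ln\frac{2n_0\kappa}{\Gamma}-1\Big).
\end{equation}
The low-power values of Ref.~\cite{Chan}, $\gamma/2\pi=35$~kHz and $n_b\approx n_0\approx100$, give $\Gamma/\kappa\approx0.007$ and $\bar n\approx0.03$. At the highest power of that experiment, $n_c\approx2000$ implies $\gamma_\text{OM}/2\pi\approx13$~MHz, and the measured occupancy then implies $\Gamma/2\pi\approx11$~MHz. This gives $\Gamma/\kappa\approx0.022$ and $\bar n\approx0.1$. Whether the heating rate stays within this range during such a pulse would have to be measured.

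\end{document}
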